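\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ct}{ct}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sym}[1]{\mathfrak{S}(#1)}

\title[Positivity for Jack characters]{Positivity for Jack characters:\\ multiplicities and cumulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an integer value of the deformation parameter, a rescaled \emph{Jack character} is a virtual character of the symmetric group. A conjecture of Haglund predicts that it is a genuine one. We find a row-removal formula for all its multiplicities. We deduce that they are non-negative for all hook representations, and on a full-dimensional cone of pairs of diagrams, for every integer parameter. We also give a combinatorial model for all cumulants of Jack characters at the parameters $1$ and $2$, and we use it to prove \'Sniady's positivity conjecture for the coefficients of small defect. Both conjectures remain open in general.
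\end{abstract}

\subjclass[2020]{Primary 05E05; Secondary 20C30, 05C10}
\keywords{Jack characters, Haglund's conjecture, Schur positivity, cumulants, heaps of pieces}

\maketitle

Let $\alpha>0$ and let $\lambda,\pi$ be partitions of $n$. We write $\theta_\pi(\lambda)$ for the coefficient of the power sum $p_\pi$ in the Jack polynomial $J^{(\alpha)}_\lambda$, and we put $\|\pi\|:=|\pi|-\ell(\pi)$. The \emph{irreducible Jack character} is
\[
\chi_\lambda(\pi):=\alpha^{-\|\pi\|/2}\ \frac{z_\pi}{n!}\ \theta_\pi(\lambda),
\]
where $z_\pi$ is the order of the centralizer of a permutation of cycle type $\pi$. For $\alpha=1$ this is a normalized irreducible character of the symmetric group $\Sym{n}$.

\medskip

\'Sniady \cite{Sniady} suggested thinking of $\chi_\lambda$ as the character of an imaginary \emph{`Jack representation'}. If the analogy is a good one, two kinds of numbers should be non-negative: the multiplicities of the irreducible components of this object (Section~\ref{sec:intro1}), and the coefficients which describe the products of Jack characters (Section~\ref{sec:intro2}). Each of these expectations is an open conjecture.

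\emph{We do not settle either conjecture in full.} For each of them we prove an exact formula and derive from it new infinite families of cases.

\section{Introduction part 1: multiplicities in the Jack representation}
\label{sec:intro1}

\subsection{The virtual Jack representation}

We follow the notation of \cite[Section VI.10]{Macdonald}. In particular $P_\lambda$ is the monic Jack polynomial and $\langle p_\pi,p_\sigma\rangle_\alpha=\delta_{\pi\sigma}z_\pi\alpha^{\ell(\pi)}$. Consider the class function on $\Sym{n}$ given by
\[
\Xi_\lambda(\pi):=n!\ \alpha^{n-\|\pi\|/2}\ \chi_\lambda(\pi)=\alpha^{\ell(\pi)}z_\pi\,\theta_\pi(\lambda).
\]
The multiplicity in $\Xi_\lambda$ of the irreducible character indexed by $\mu\vdash n$ is
\[
m_{\mu\lambda}:=\langle s_\mu,J^{(\alpha)}_\lambda\rangle_\alpha .
\]
It is a positive multiple of the coefficient $c_{\mu\lambda}$ in the expansion
\[
s_\mu=\sum_{\lambda}c_{\mu\lambda}\,P_\lambda ,
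\]
the factor being $\langle P_\lambda,J^{(\alpha)}_\lambda\rangle_\alpha$.

Assume that $\alpha$ is an integer. Then $J^{(\alpha)}_\lambda$ has integer coefficients in the monomial basis \cite{KnopSahi}. The Frobenius characteristic of $\Xi_\lambda$ is obtained from it by repeating each variable $\alpha$ times. Hence $m_{\mu\lambda}\in\Z$, and $\Xi_\lambda$ is the character of a virtual representation of dimension $\alpha^n n!$.

\subsection{Haglund's conjecture}

\begin{conjecture}
\label{conj:haglund}
If $\alpha$ is a positive integer then $m_{\mu\lambda}\geq0$ for all $\mu,\lambda$. In other words, the Jack representation exists.
\end{conjecture}

By the duality of Jack polynomials \cite[VI.(10.6)]{Macdonald}, $m_{\mu\lambda}$ is the coefficient of $s_{\mu'}$ in $\alpha^nJ^{(1/\alpha)}_{\lambda'}$. So Conjecture~\ref{conj:haglund} is the case $q=1$ of Haglund's conjecture on the Schur expansion of the Macdonald polynomial $J_{\lambda'}(q,q^\alpha)/(1-q)^n$. This case is the subject of \cite{AHW}.

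The published results of which we know are of two kinds. Yoo \cite{Yoo12,Yoo15} treated special shapes of the Macdonald polynomial: one row, two columns, and certain hooks; see also \cite{HKOY}. Bhattacharya \cite{Bhattacharya} treated the pairs for which a Kostka number is equal to $1$.

\subsection{The first main result}

\begin{theorem}[The first main result]
\label{thm:first}
Let $\alpha$ be a positive integer. Assume that the partitions $\mu,\lambda\vdash n$ satisfy
\begin{equation}
\label{eq:cone}
\mu_i-\mu_{i+1}\ \geq\ \sum_{j\leq i}(\mu_j-\lambda_j)
\qquad\text{for each $i\geq 1$ such that $\mu_{i+1}\geq2$.}
\end{equation}
Then $m_{\mu\lambda}$ is a non-negative integer.
\end{theorem}

If $\mu$ is a hook then \eqref{eq:cone} is void. Thus \emph{every hook representation has a non-negative multiplicity in every Jack representation}. For each number of rows, \eqref{eq:cone} also holds on a cone which has full dimension among the pairs in which $\mu$ dominates $\lambda$. From three rows on, the Kostka numbers are unbounded on this cone.

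The assumption on $\alpha$ cannot be relaxed. Indeed, $J^{(\alpha)}_{1^n}=n!\,e_n$ gives $m_{(n),(1^n)}=\alpha(\alpha-1)\cdots(\alpha-n+1)$, and for $\alpha\notin\Z$ this is negative when $n=\lceil\alpha\rceil+1$.

\subsection{The row-removal formula}

Theorem~\ref{thm:first} comes from an identity which holds for all pairs of diagrams. We set
\[
\tau:=1/\alpha,\qquad \ct(\Box):=(x-1)-\tau(y-1)
\]
for the box $\Box$ in column $x$ and row $y$. We define the symmetric functions $h^{(a)}_j$ and the numbers $G^{(a)}_{\nu/\eta}$ by
\[
\prod_i(1-tx_i)^{-a}=\sum_{j\geq0}h^{(a)}_jt^j,
\qquad
h^{(a)}_jP_\eta=\sum_{|\nu|=|\eta|+j}G^{(a)}_{\nu/\eta}\,P_\nu .
\]
For $a=\tau$ these are the Pieri coefficients $\varphi_{\nu/\eta}$. They are non-negative and vanish unless $\nu/\eta$ is a horizontal strip \cite[VI.(6.24)]{Macdonald}. The functions $h^{(\tau)}_j$ generate the algebra of symmetric functions, so for any $a$ we have $G^{(a)}_{\nu/\eta}=0$ unless $\eta\subseteq\nu$. Finally, let
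\[
\mu^{[i]}:=(\mu_1+1,\dots,\mu_{i-1}+1,\mu_{i+1},\mu_{i+2},\dots).
\]

\begin{theorem}
\label{thm:recursion}
Let $\alpha>0$, let $\mu,\lambda\vdash n\geq1$ and let $\nu:=(\lambda_2,\lambda_3,\dots)$. Then
\begin{equation}
\label{eq:recursion}
c_{\mu\lambda}=\sum_{i\geq1}(-1)^{i-1}\sum_{\eta}
G^{(1-\tau)}_{\nu/\eta}\
\prod_{\Box\in\nu/\eta}\frac{\lambda_1-\ct(\Box)}{\lambda_1-\ct(\Box)+\tau}\ \ c_{\mu^{[i]}\eta},
\end{equation}
where $\eta\subseteq\nu$ runs over the partitions with $|\nu|-|\eta|=\mu_i-i+1-\lambda_1$.
\end{theorem}

\begin{example}
For $\mu=(4,2)$ and $\lambda=(2,2,2)$ the Kostka number is $3$ and \eqref{eq:cone} holds. Only $i=1$ contributes, with $\eta=(2)$ and $\eta=(1,1)$, and
\[
c_{\mu\lambda}=\frac{(1-\tau)(2-\tau)}{(1+\tau)^2}+\frac{(1-\tau)^2(1-2\tau)}{(1+\tau)^2(1+2\tau)}
=\frac{3(1-\tau)}{(1+\tau)^2(1+2\tau)}.
\]
Both summands are non-negative when $1/\tau$ is a positive integer.
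\end{example}

\section{Introduction part 2: cumulants of Jack characters}
\label{sec:intro2}

\subsection{\'Sniady's conjecture}

For a partition $\pi$ and a diagram $\lambda\vdash n$, the \emph{normalized Jack character} is
\[
\Ch_\pi(\lambda):=n(n-1)\cdots(n-|\pi|+1)\ \chi_\lambda(\pi,1^{n-|\pi|}),
\]
understood as $0$ if $n<|\pi|$. We put
\[
A:=\sqrt\alpha,\qquad \delta:=A-A^{-1},\qquad \deg\pi:=|\pi|+\ell(\pi).
\]

Fix partitions $\pi_1,\dots,\pi_l$. For $S\subseteq[l]=\{1,\dots,l\}$ let $\pi_S$ be the concatenation of the $\pi_i$ with $i\in S$, and let $t_S:=\prod_{i\in S}t_i$. The \emph{cumulant} is the function on Young diagrams
\[
\kappa_\bullet(\Ch_{\pi_1},\dots,\Ch_{\pi_l}):=[t_1\cdots t_l]\ \log\sum_{S\subseteq[l]}t_S\Ch_{\pi_S}.
\]
By \cite{Sniady} there are polynomials $d^\sigma\in\Q[\delta]$ such that
\[
(-1)^{l-1}\kappa_\bullet(\Ch_{\pi_1},\dots,\Ch_{\pi_l})=\sum_\sigma d^\sigma(\delta)\,\Ch_\sigma .
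\]
The approximate factorization property \cite[Theorem 2.3]{Sniady} says that the degree of $d^\sigma$ is at most the \emph{defect}
\begin{equation}
\label{eq:defect}
g:=\sum_i\deg\pi_i-2(l-1)-\deg\sigma .
\end{equation}

\begin{conjecture}[{\cite[Conjecture 2.2]{Sniady}}]
\label{conj:sniady}
The coefficients of $d^\sigma$ are non-negative integers.
\end{conjecture}

For $l=2$ this is the positivity of the structure constants of Jack characters, which extends the Matchings-Jack conjecture of Goulden and Jackson \cite{GJ}. Partial results in this direction are in \cite{CD,Thibon}. General cumulants are studied in \cite{Burchardt}. For $l\geq3$ the definition of $\kappa_\bullet$ involves signs, so the non-negativity of $d^\sigma$ needs an argument even when $\alpha=1$.

\subsection{Pyramids of polygons}

For a partition $\pi$ let $\mathbf P_\pi$ be a disjoint union of oriented polygons with $2\pi^{(1)},2\pi^{(2)},\dots$ sides, where the $\pi^{(j)}$ are the parts of $\pi$. The corners of each polygon are marked alternately by $-$ and $+$. The sides which go from $-$ to $+$ are the \emph{inputs}, and the others are the \emph{outputs}. All sides are regarded as distinguishable.

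\begin{definition}
Choose some disjoint pairs (output, input) of sides of $\mathbf P_{\pi_1}\sqcup\dots\sqcup\mathbf P_{\pi_l}$, and glue each pair in one of the two possible ways. Draw an arrow $i\to j$ whenever an output of $\mathbf P_{\pi_i}$ is glued to an input of $\mathbf P_{\pi_j}$. The gluing is a \emph{pyramid} if
\begin{itemize}
\item the arrows form no oriented cycle and no loop, and
\item each $i\neq1$ has an outgoing arrow.
\end{itemize}
A glued pair is \emph{untwisted} if it identifies corners with equal signs. A pyramid is untwisted if all its glued pairs are.
\end{definition}

Each corner lies on one input and one output. The corners are therefore identified along chains which follow the arrows. Since there are no cycles, each chain starts on a free input and ends on a free output. It follows that all vertices of the glued surface lie on its boundary, and that free inputs and free outputs alternate along the boundary. The \emph{type} of the pyramid is the partition formed by the half-lengths of the boundary components.

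Let $N^{(1)}_\sigma$ be the number of untwisted pyramids of type $\sigma$, and let $N^{(2)}_\sigma$ be the number of all pyramids of type $\sigma$.

\subsection{The second main result}

\begin{theorem}[The second main result]
\label{thm:second}
\
\begin{enumerate}[label=(\alph*)]
\item \label{it:a} For $\alpha\in\{1,2\}$ and all $\pi_1,\dots,\pi_l,\sigma$ we have
\[
d^\sigma(\delta)=\alpha^{-g/2-(l-1)}\,N^{(\alpha)}_\sigma\ \geq\ 0.
\]
\item \label{it:b} Conjecture~\ref{conj:sniady} holds for $d^\sigma$ whenever $g\leq1$.
\item \label{it:c} Assume that each of $\pi_1,\dots,\pi_l,\sigma$ has one part. Then the coefficient of $\delta^g$ in $d^\sigma$ is the number of untwisted pyramids with $|\sigma|$ free inputs. If $g\leq4$, Conjecture~\ref{conj:sniady} holds for $d^\sigma$.
\end{enumerate}
\end{theorem}

\begin{example}
For $\pi_1=\pi_2=(2)$ there are four untwisted pyramids with one glued pair, all of type $(3)$. There are two with two glued pairs, both of type $(1,1)$. Theorem~\ref{thm:second} gives
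\[
-\kappa_\bullet(\Ch_2,\Ch_2)=4\Ch_3+2\delta\Ch_2+2\Ch_{1,1}.
\]
\end{example}

\section{Heuristics: Towards the proof}

\subsection{Where the integrality of $\alpha$ enters}

The branching rule adds a first row to a Jack polynomial by means of the kernel $\prod_j(1-y_j/z)^{-\tau}$. To compute $c_{\mu\lambda}$ we need the inverse operation, which in general has signs.

The Sutherland operator does not change when $\tau$ is replaced by $1-\tau$. This lets us write the inverse operation as the branching rule for the parameter $1-\tau$, applied to formal eigenfunctions instead of polynomials. If $\alpha$ is an integer, the new kernel is the $(\alpha-1)$-st power of the old one, so it acts positively. The only signs which remain are those of the Weyl character formula.

\subsection{The difficulty}

Condition \eqref{eq:cone} ensures that only the first term of the Weyl formula survives at each step. Outside this region \eqref{eq:recursion} is a true alternating sum of quantities of lower rank, and we do not know how to control the cancellations.

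In Theorem~\ref{thm:second} we know the polynomial $d^\sigma$ at two points and, in part \ref{it:c}, also at infinity. Together with its parity, this determines it only when the defect is small.

\subsection{Sources of the ideas}

The branching rule for formal eigenfunctions and the symmetry $\tau\leftrightarrow1-\tau$ are known; see Noumi and Shiraishi \cite{NS} for the Macdonald case. A different inversion of the Pieri rule is due to Lassalle and Schlosser \cite{LS}.

Heaps and pyramids come from Cartier and Foata \cite{CF} and from Viennot \cite{Viennot}. They were applied to factorizations of permutations in \cite{BI}. The use of three specializations and of matrices over $\mathbb F_2$ up to defect $4$ is borrowed from Thibon \cite{Thibon}, who applied it to multiplication by a single cycle.

\subsection{Content of the paper}

Section~\ref{sec:formal} introduces the formal eigenfunctions. Theorems~\ref{thm:recursion} and~\ref{thm:first} are proved in Section~\ref{sec:proof1}. Sections~\ref{sec:heaps} and~\ref{sec:proof2} contain the proof of Theorem~\ref{thm:second}.

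\section{Preliminaries: formal eigenfunctions}
\label{sec:formal}

\subsection{The series $\Psi_s$}

Let $Q_+\subset\Z^r$ be the monoid generated by the vectors $e_i-e_{i+1}$. We work with finite sums of formal series of the form $\sum_{\xi\in Q_+}a_\xi z^{s-\xi}$, where $s\in\mathbb C^r$ and $z=(z_1,\dots,z_r)$. Such series can be multiplied. We write $\CT$ for the coefficient of $z^0$. The \emph{Sutherland operator} is
\[
\mathcal H:=\sum_i\Big(z_i\frac{\partial}{\partial z_i}\Big)^2-2\tau(\tau-1)\sum_{i<j}\ \sum_{k\geq1}k\,(z_j/z_i)^k .
\]

We call $s$ \emph{generic} if $2\langle s,\xi\rangle\notin\Z$ for each non-zero $\xi\in Q_+$. This property is preserved by $s\mapsto-s$, by translations from $\Z^r$, and by the removal of the first coordinate.

\begin{lemma}
\label{lem:psi}
For generic $s$ there is a unique series $\Psi_s=\sum_{\xi\in Q_+} a_\xi z^{s-\xi}$ with $a_0=1$ and $\mathcal H\Psi_s=\langle s,s\rangle\Psi_s$. Each $a_\xi$ is a rational function of $(s,\tau)$ which is regular for generic $s$ and invariant under $\tau\mapsto1-\tau$. For $s'\in s+\Z^r$,
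\begin{equation}
\label{eq:orthogonal}
\CT\big(\Psi_{s'}\Psi_{-s}\big)=\begin{cases}1&\text{if }s'=s,\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The eigenvalue equation reads
\[
\big(2\langle s,\xi\rangle-\langle\xi,\xi\rangle\big)\,a_\xi=-2\tau(\tau-1)\sum_{i<j}\ \sum_{k\geq1}k\,a_{\xi-k(e_i-e_j)} .
\]
The factor on the left is non-zero for $\xi\neq0$, which gives the first two claims.

Equation \eqref{eq:orthogonal} is clear if $s'=s$ or $s'-s\notin Q_+$. In the remaining case $\langle s',s'\rangle\neq\langle s,s\rangle$ by genericity, and we use the identity $\CT(\mathcal Hf\cdot f')=\CT(f\cdot\mathcal Hf')$.
\end{proof}

\subsection{Jack polynomials as formal eigenfunctions}

Let $\rho\in\Z^r$ be any vector with $\rho_i-\rho_{i+1}=1$ for all $i<r$, and put
\[
\Delta_\rho:=z^{\tau\rho}\prod_{i<j}(1-z_j/z_i)^\tau .
\]
If $\tau$ is irrational, each point of $\tau\rho+\Z^r$ is generic.

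\begin{lemma}
\label{lem:jack}
Let $\tau>0$ be irrational.
\begin{enumerate}[label=(\roman*)]
\item If $\lambda$ is a partition with at most $r$ parts then $\Psi_{\lambda+\tau\rho}=P_\lambda\,\Delta_\rho$.
\item Let $f$ be a symmetric polynomial in $r$ variables and let $\nu\in\Z^r$. Then $\CT(f\,\Delta_\rho\,\Psi_{-\nu-\tau\rho})$ is the coefficient of $P_\nu$ in $f$ if $\nu$ is a partition, and is $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
It is classical that on homogeneous series $\Delta_\rho^{-1}\mathcal H\Delta_\rho$ differs by a scalar from
\[
\sum_i(z_i\partial_i)^2+\tau\sum_{i<j}\frac{z_i+z_j}{z_i-z_j}(z_i\partial_i-z_j\partial_j),
\]
and that $P_\lambda$ is an eigenfunction of this operator. The series $P_\lambda\Delta_\rho$ has leading term $z^{\lambda+\tau\rho}$. This fixes the eigenvalue, and (i) follows by uniqueness. Part (ii) follows from (i) and \eqref{eq:orthogonal}.
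\end{proof}

For generic $s$ and $s'\in s+\Z^r$ let $j$ be the sum of the coordinates of $s'-s$. For $j\geq0$ define
\[
\Pi_a(s',s):=\CT\big(h^{(a)}_j\,\Psi_s\,\Psi_{-s'}\big).
\]
For fixed $s'-s$ this is a rational function of $(s,\tau,a)$. It does not change if $\tau$ is replaced by $1-\tau$ while $s$ and $a$ are kept fixed. The definition and Lemma~\ref{lem:jack} give
\begin{equation}
\label{eq:pi}
\Pi_a(-s,-s')=\Pi_a(s',s),\qquad
\Pi_a(\nu+\tau\rho,\eta+\tau\rho)=G^{(a)}_{\nu/\eta},
\end{equation}
the latter for partitions $\nu,\eta$ with at most $r$ parts and for irrational $\tau>0$.

\subsection{Two branching rules}

From now on $r\geq2$ and the variables are called $(z,y_1,\dots,y_{r-1})$. We use
\[
\rho:=(0,-1,\dots,1-r)\in\Z^r,\qquad\bar\rho:=(-1,\dots,1-r)\in\Z^{r-1}.
\]
For $k\in\N^{r-1}$ we write $|k|:=k_1+\dots+k_{r-1}$.

\begin{lemma}[The key tool]
\label{lem:branching}
Let $s=(u,v)$ be generic, with $u\in\mathbb C$ and $v\in\mathbb C^{r-1}$. For both $a=\tau$ and $a=1-\tau$ we have
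\begin{multline}
\label{eq:branching}
\Psi_{s}(z,y)=z^u\prod_j(1-y_j/z)^a\\
\times\sum_{k\in\N^{r-1}}z^{-|k|}\ \Pi_a(v+k,v)\ \prod_{j}\prod_{i=1}^{k_j}\frac{u-v_j-i+1-a}{u-v_j-i}\ \ \Psi_{v+k}(y).
\end{multline}
\end{lemma}

\begin{proof}
\emph{The case $a=\tau$.} Fix $\xi\in Q_+$ and compare the coefficients of the monomial with exponent $s-\xi$. Only the terms with $|k|\leq\xi_1$ contribute. Both coefficients are therefore rational functions of $(s,\tau)$, regular for generic $s$.

It is enough to compare them on a Zariski dense set. We take irrational $\tau>0$ and $s=\lambda+\tau\rho$, where $\lambda=(m,\nu)$ is a partition with $r$ parts whose consecutive parts differ by more than $\xi_1$. Then $u=m$ and $v_j=\nu_j-\tau j$. For each relevant $k$ the sequence $\eta:=\nu+k$ is a partition which interlaces $\lambda$.

We use the branching rule \cite[VI.(7.13$'$), (7.14$'$)]{Macdonald}
\[
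P_\lambda(z,y)=\sum_\eta\psi_{\lambda/\eta}\,z^{|\lambda|-|\eta|}P_\eta(y),
\]
where the sum runs over the partitions $\eta$ which interlace $\lambda$. Put $f(x):=\Gamma(x+1)/\Gamma(x+\tau)$ and $f_{ij}(x):=f(x+\tau(j-i))$. The product formulas of \cite[Section VI.6, Example 2]{Macdonald} read
\begin{align*}
\psi_{\lambda/\eta}&=\prod_{1\leq i\leq j\leq r-1}
\frac{f_{ij}(\eta_i-\eta_j)\,f_{ij}(\lambda_i-\lambda_{j+1})}{f_{ij}(\lambda_i-\eta_j)\,f_{ij}(\eta_i-\lambda_{j+1})},\\
\varphi_{\eta/\nu}&=\prod_{1\leq i\leq j\leq r-1}
\frac{f_{ij}(\eta_i-\eta_j)\,f_{ij}(\nu_i-\nu_{j+1})}{f_{ij}(\eta_i-\nu_j)\,f_{ij}(\nu_i-\eta_{j+1})}.
\end{align*}
Since $\lambda_{j+1}=\nu_j$ and $\nu_r=\eta_r=0$, all factors cancel in the quotient except those which involve $\lambda_1=m$. Thus
\[
\frac{\psi_{\lambda/\eta}}{\varphi_{\eta/\nu}}
=\prod_j\frac{f_{1j}(m-\nu_j)}{f_{1j}(m-\eta_j)}
=\prod_j\prod_{i=1}^{k_j}\frac{u-v_j-i+1-\tau}{u-v_j-i}.
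\]
By \eqref{eq:pi} we have $\varphi_{\eta/\nu}=\Pi_\tau(v+k,v)$. We multiply the branching rule by
\begin{equation}
\label{eq:delta}
\Delta_\rho(z,y)=\prod_j(1-y_j/z)^\tau\ \Delta_{\bar\rho}(y)
\end{equation}
and apply Lemma~\ref{lem:jack}(i). This gives the required equality of coefficients.

\medskip

\emph{The case $a=1-\tau$.} The first case is a family of identities between rational functions of $(s,\tau)$. We substitute $1-\tau$ for $\tau$ in them. By Lemma~\ref{lem:psi} the series $\Psi$ do not change, while $\Pi_\tau$ becomes $\Pi_{1-\tau}$.
\end{proof}

\section{Proof of the first main result}
\label{sec:proof1}

\begin{proof}[Proof of Theorem~\ref{thm:recursion}]
Both sides of \eqref{eq:recursion} are rational functions of $\tau$ without poles for $\tau>0$. We may therefore assume that $\tau$ is irrational.

Choose $r\geq\max\big(2,\ell(\lambda),\ell(\mu)\big)$. Put $m:=\lambda_1$ and $v:=\nu+\tau\bar\rho$, so that $\lambda+\tau\rho=(m,v)$. By Lemma~\ref{lem:jack}(ii),
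\[
c_{\mu\lambda}=\CT\big(s_\mu\,\Delta_\rho\,\Psi_{(-m,-v)}\big).
\]

We expand the last factor by Lemma~\ref{lem:branching} with $a=1-\tau$. For $k\in\N^{r-1}$ write $\eta:=\nu-k\in\Z^{r-1}$. Using the first identity in \eqref{eq:pi}, we get
\[
\Psi_{(-m,-v)}=z^{-m}\prod_j(1-y_j/z)^{1-\tau}\sum_kz^{-|k|}\ \Pi_{1-\tau}(v,v-k)\ R_k\ \Psi_{-\eta-\tau\bar\rho}(y),
\]
where
\[
R_k:=\prod_j\prod_{i=1}^{k_j}\frac{m-\nu_j+i+\tau(j-1)}{m-\nu_j+i+\tau j}.
\]

By \eqref{eq:delta}, the powers of $\prod_j(1-y_j/z)$ in $\Delta_\rho$ and in $\Psi_{(-m,-v)}$ add up to $1$. The Laplace expansion of the bialternant formula along the variable $z$ gives
\[
s_\mu(z,y)\prod_j(1-y_j/z)=\sum_{i=1}^r(-1)^{i-1}z^{\mu_i-i+1}\,s_{\mu^{[i]}}(y).
\]
Taking the constant term in $z$, we obtain
\begin{multline*}
c_{\mu\lambda}=\sum_{i=1}^r(-1)^{i-1}\sum_{|k|=\mu_i-i+1-m}\Pi_{1-\tau}(v,v-k)\ R_k\\
\times\CT\big(s_{\mu^{[i]}}\,\Delta_{\bar\rho}\,\Psi_{-\eta-\tau\bar\rho}\big).
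\end{multline*}

By Lemma~\ref{lem:jack}(ii) the last constant term vanishes unless $\eta$ is a partition, in which case it equals $c_{\mu^{[i]}\eta}$. In that case $\Pi_{1-\tau}(v,v-k)=G^{(1-\tau)}_{\nu/\eta}$ by \eqref{eq:pi}. Moreover, the factor of $R_k$ with indices $(j,i)$ is
\[
\frac{m-\ct(\Box)}{m-\ct(\Box)+\tau}
\]
for the box $\Box$ in row $j$ and column $\nu_j-i+1$. These boxes are exactly those of $\nu/\eta$.

Finally, for $i>r$ the inner sum in \eqref{eq:recursion} is empty, so the two formulas agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
We already know that $m_{\mu\lambda}\in\Z$. We show that $c_{\mu\lambda}\geq0$ by induction over $\ell(\mu)$. The case $\mu=\emptyset$ is trivial.

\medskip

\emph{Only one Weyl term survives.} We have $\mu_2\leq\lambda_1$. This is obvious if $\mu_2\leq1$, and otherwise it is \eqref{eq:cone} for $i=1$. Hence $\mu_i-i+1-\lambda_1<0$ for $i\geq2$, and only $i=1$ contributes to \eqref{eq:recursion}.

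\medskip

\emph{The weights are non-negative.} Since $1-\tau=(\alpha-1)\tau$ and $\alpha-1$ is a non-negative integer,
\[
G^{(1-\tau)}_{\nu/\eta}=\sum_{\eta=\eta^0\subseteq\eta^1\subseteq\dots\subseteq\eta^{\alpha-1}=\nu}\ \ \prod_{j=1}^{\alpha-1}\varphi_{\eta^j/\eta^{j-1}}\ \geq\ 0 .
\]
Each box of $\nu$ lies in one of the first $\lambda_1$ columns, so $\lambda_1-\ct(\Box)\geq1$. The product over the boxes in \eqref{eq:recursion} is therefore positive.

\medskip

\emph{The condition is inherited.} Let $\bar\mu:=\mu^{[1]}=(\mu_2,\mu_3,\dots)$, and let $\eta\subseteq\nu$ satisfy $|\nu|-|\eta|=\mu_1-\lambda_1$. Suppose that $\bar\mu_{i+1}\geq2$. Then \eqref{eq:cone} for the index $i+1$ gives
\[
\sum_{j\leq i}(\bar\mu_j-\eta_j)\leq\sum_{j\leq i}(\bar\mu_j-\nu_j)+(\mu_1-\lambda_1)=\sum_{j\leq i+1}(\mu_j-\lambda_j)\leq\bar\mu_i-\bar\mu_{i+1}.
\]
So the pair $(\bar\mu,\eta)$ satisfies \eqref{eq:cone}, and $c_{\bar\mu\eta}\geq0$ by the inductive hypothesis.
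\end{proof}

\section{Cumulants and heaps}
\label{sec:heaps}

In this section $\alpha\in\{1,2\}$, and we prove Theorem~\ref{thm:second}\ref{it:a}.

\subsection{Jack characters as operators on matchings}

Fix $n$ and let $\Omega:=[n]\times\{-,+\}$. For $\alpha=2$ let $\mathcal M$ be the set of all perfect matchings of $\Omega$. For $\alpha=1$ let $\mathcal M$ consist of the matchings in which each pair has opposite signs; these are in bijection with $\Sym{n}$.

The union of two matchings consists of cycles, whose half-lengths form a partition of $n$. Let $K_\pi$ be the operator on $\Q\mathcal M$ which sends a matching to the sum of all matchings for which this partition is $\pi$. The operators $K_\pi$ are simultaneously diagonalizable. Their joint eigenspaces are indexed by all $\lambda\vdash n$, and the eigenvalues are $\theta_\pi(\lambda)$. For $\alpha=1$ this is the Frobenius formula; for $\alpha=2$ see \cite[Section VII.2]{Macdonald}.

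A \emph{piece of type $\pi$} is an injective map from the corners of $\mathbf P_\pi$ to $\Omega$. For $\alpha=1$ we require it to preserve the signs. A piece acts on a matching as follows. If the images of all inputs are pairs of the matching, they are replaced by the images of the outputs. Otherwise the result is $0$.

Let $X_\pi$ be the sum of all pieces of type $\pi$. Counting the pieces which transform one given matching into another, we find for $n\geq|\pi|$ that
\[
X_\pi=\alpha^{\ell(\pi)}z_\pi\binom{n-|\pi|+m_1}{m_1}K_{\pi,1^{n-|\pi|}},
\]
where $m_1$ is the number of parts of $\pi$ equal to $1$. For $n<|\pi|$ we have $X_\pi=0$. In both cases
\begin{equation}
\label{eq:eigenvalue}
X_\pi\ \text{ has the eigenvalues }\ \alpha^{(\deg\pi)/2}\,\Ch_\pi(\lambda).
\end{equation}

Two pieces with disjoint images commute, and their product is a piece of the concatenated type. Each piece of the concatenated type arises once in this way.

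\subsection{The logarithm as a sum over heaps}

We work modulo $t_1^2=\dots=t_l^2=0$. Let
\[
I:=\sum_{S\subseteq[l]}(-1)^{|S|}t_S\,X_{\pi_S}=I_0-t_1I_1,
\]
where $I_0$ and $I_1$ do not involve $t_1$. The operators $X_\pi$ commute, so
\[
Y:=[t_1\cdots t_l]\,(-\log I)=[t_2\cdots t_l]\ I_1I_0^{-1}.
\]
By \eqref{eq:eigenvalue}, the eigenvalues of $Y$ are
\begin{equation}
\label{eq:Y}
\alpha^{\frac12\sum_i\deg\pi_i}\ (-1)^{l-1}\kappa_\bullet(\Ch_{\pi_1},\dots,\Ch_{\pi_l})(\lambda).
\end{equation}

A \emph{letter} is a pair $(i,x)$, where $x$ is a piece of type $\pi_i$. A \emph{heap} is a word in which no index $i$ is repeated, taken up to the interchange of adjacent letters with disjoint images. A letter of a heap is \emph{last} if it can be moved to the left end. Replacing each letter $(i,x)$ by $t_ix$ turns a heap into an operator.

Let $W$ be the sum of all heaps which avoid the index $1$. For a set $B$ of letters which avoid the index $1$, let $T_B$ be the sum of $(-1)^{|C|}\prod_{c\in C}c$ over the sets $C\subseteq B$ of letters with disjoint images and distinct indices. The coefficient of a heap $h$ in $T_BW$ is $\sum_C(-1)^{|C|}$, where $C$ runs over the sets of last letters of $h$ which belong to $B$. Hence $T_BW$ is the sum of the heaps with no last letter in $B$.

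Taking for $B$ the set of all letters with index different from $1$, we see that $W$ acts as $I_0^{-1}$. Furthermore $I_1=\sum_x x\,T_{B(x)}$, where $x$ runs over the pieces of type $\pi_1$ and $B(x)$ consists of the letters whose images are disjoint from that of $x$. We conclude:

\begin{lemma}
\label{lem:heaps}
The operator $Y$ is the sum of the products of the pieces, taken over the heaps in which each index occurs once and the letter with index $1$ is the only last letter.
\end{lemma}

\subsection{From heaps to pyramids}

\begin{proof}[Proof of Theorem~\ref{thm:second}\ref{it:a}]
Consider a heap from Lemma~\ref{lem:heaps} whose product is non-zero. The pieces whose images contain a given point $\omega\in\Omega$ act in a definite order. Take two consecutive ones. The earlier piece creates a pair $\{\omega,\omega'\}$. This pair persists until the later piece acts, because a piece which touches $\omega'$ must use the whole pair. It is therefore the image of an input of the later piece. We glue these two sides, identifying the corners with the same image.

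The result is a pyramid, together with an injective map from its vertices to $\Omega$. For $\alpha=1$ the pyramid is untwisted and the map preserves the signs.

Conversely, a pyramid with such a map determines the pieces. Two pieces share a point only if they have corners in the same chain, and then the arrows prescribe their order. So we recover a unique heap as in Lemma~\ref{lem:heaps}.

The endpoints of a free input are untouched until the corresponding piece acts, and each glued input is created by an earlier piece. The product of the heap therefore acts by replacing the images of the free inputs by the images of the free outputs. In other words, it acts as a piece of type $\sigma$, where $\sigma$ is the type of the pyramid. For a fixed pyramid, the sum over all injective maps is $X_\sigma$. Thus
\[
Y=\sum_\sigma N^{(\alpha)}_\sigma\,X_\sigma .
\]

We compare the eigenvalues using \eqref{eq:eigenvalue} and \eqref{eq:Y}, for all $n$. For fixed $\alpha$ the functions $\Ch_\sigma$ are linearly independent, because $\Ch_\sigma(\lambda)=0$ for $|\lambda|<|\sigma|$ and the matrix $\big(\theta_\sigma(\lambda)\big)_{\sigma,\lambda\vdash n}$ is invertible. It follows that
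\[
d^\sigma(\delta)=\alpha^{\frac12(\deg\sigma-\sum_i\deg\pi_i)}\,N^{(\alpha)}_\sigma,
\]
which is the claim by \eqref{eq:defect}.
\end{proof}

\section{Proof of the second main result}
\label{sec:proof2}

\subsection{Integrality and parity}

Thibon \cite{Thibon}, building on \cite{BD}, proved that the structure constants of the functions $A^{\|\pi\|}\Ch_\pi$ belong to $\Z[\alpha]$. A cumulant is an integer combination of products of Jack characters. Hence $d^\sigma(A-A^{-1})\in\Z[A,A^{-1}]$, and therefore $d^\sigma\in\Z[\delta]$.

The duality of Jack polynomials gives
\[
\Ch^{(1/\alpha)}_\pi(\lambda')=(-1)^{\|\pi\|}\Ch^{(\alpha)}_\pi(\lambda),
\]
so $d^\sigma(-\delta)=(-1)^gd^\sigma(\delta)$. Together with the degree bound \eqref{eq:defect} this shows that
\begin{equation}
\label{eq:form}
d^\sigma=\sum_{0\leq j\leq g/2}a_j\,\delta^{g-2j}\qquad\text{with }a_j\in\Z .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:second}\ref{it:b}]
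For $g\leq1$ the sum \eqref{eq:form} has at most one term. Its sign is given by part \ref{it:a} for $\alpha=2$, that is, for $\delta=1/\sqrt2$.
\end{proof}

\subsection{The top coefficient}

From now on $\pi_i=(k_i)$ and $\sigma=(m)$. With $K:=k_1+\dots+k_l$ we have $g=K-m-l+1$. Let $\Sigma$ be the number of untwisted pyramids with $m$ free inputs.

For a diagram with one row,
\[
\Ch_\pi\big((n)\big)=A^{\|\pi\|}\,n(n-1)\cdots(n-|\pi|+1).
\]
The value of the cumulant on this diagram is therefore $A^{K-l}$ times its value for $\alpha=1$. We expand both in falling factorials of $n$ and use part \ref{it:a} for $\alpha=1$. This gives
\[
\sum_{\sigma'\vdash m}d^{\sigma'}(\delta)\,A^{\|\sigma'\|}=A^{K-l}\,\Sigma .
\]
By \eqref{eq:defect}, the summand indexed by $\sigma'$ is a Laurent polynomial in $A$ of degree at most $K-l+2-2\ell(\sigma')$. Only $\sigma'=(m)$ contributes to the coefficient of $A^{K-l}$, so
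\begin{equation}
\label{eq:top}
a_0=\Sigma .
\end{equation}
This is the first claim of part \ref{it:c}.

\subsection{Defect at most four}

Put $U:=N^{(1)}_{(m)}$ and $V:=N^{(2)}_{(m)}$. Part \ref{it:a} states that
\begin{equation}
\label{eq:values}
a_{g/2}=U\quad\text{if $g$ is even},\qquad\qquad\sum_j2^ja_j=\frac{V}{2^{l-1}} .
\end{equation}

\begin{lemma}
\label{lem:twists}
We have $V\geq2^{l-1}\Sigma$. If $g$ is even then $V\geq2^{l-1}(\Sigma+gU)$.
\end{lemma}

\begin{proof}
A pyramid with $m$ free inputs is a connected ribbon graph. Its $l$ vertices are the polygons and its $K-m$ edges are the glued pairs, so it has $g$ independent cycles. Its type is $(m)$ exactly when it has one boundary component.

For each of the $\Sigma$ untwisted pyramids choose a spanning tree. For each of the $2^{l-1}$ ways of twisting the edges of this tree, consider the \emph{family} of $2^g$ pyramids obtained by twisting the remaining edges in all possible ways. These $2^{l-1}\Sigma$ families partition the set of pyramids with $m$ free inputs.

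Fix a family and contract the tree. We get ribbon graphs with one vertex and $g$ loops. Let $M$ be the matrix over $\mathbb F_2$ which records the pairs of interlaced loops. It is symmetric with zero diagonal, and it is the same for the whole family. The members of the family correspond to the diagonal matrices $D$ which record the twisted loops. Exactly one member is orientable, namely $D=0$. By a theorem of Mohar \cite{Mohar}, the number of boundary components is one more than the corank of $M+D$.

The determinant $\det(M+D)$ is a multilinear polynomial in the diagonal entries of $D$, and it contains their product. It is therefore a non-zero function. So each family has a member with one boundary component, which proves the first inequality.

Let $g$ be even. The principal minors of $M$ of odd size vanish, so $\det(M+D)=\det M$ whenever $D$ has a single non-zero entry. Consequently, if the orientable member of a family has one boundary component, then at least $g$ other members do as well.

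It remains to count the orientable pyramids of type $(m)$. Each of them has two orientations. On the other hand, fix one of the $2^l$ ways of orienting the polygons. Apply to each polygon with the reversed orientation a fixed reflection which sends inputs to inputs. This gives a type-preserving bijection between the pyramids compatible with the chosen orientations and the untwisted ones. Hence there are $2^{l-1}U$ orientable pyramids of type $(m)$, and the second inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}\ref{it:c}]
We have $a_0\geq0$ by \eqref{eq:top}. If $g$ is even then $a_{g/2}\geq0$ by \eqref{eq:values}. This settles $g\leq2$, and leaves only $a_1$ for $g\in\{3,4\}$. By \eqref{eq:top}, \eqref{eq:values} and Lemma~\ref{lem:twists},
\begin{align*}
2a_1&=\frac V{2^{l-1}}-\Sigma\geq0&&\text{if }g=3,\\
2a_1&=\frac V{2^{l-1}}-\Sigma-4U\geq0&&\text{if }g=4.
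\end{align*}
The coefficients are integers by \eqref{eq:form}, which completes the proof.
\end{proof}

\end{document}
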